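\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\D{\mathbb{D}}
\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\eps{\varepsilon}
\newcommand\plim{\mathop{\widetilde{\lim}}}
\newcommand\mm{\mathsf{m}}
\newcommand\MM{\mathsf{M}}
\newcommand\LL{\mathsf{L}}
\newcommand\CC{\mathcal{C}}
\newcommand\Alg{\mathcal{A}}
\newcommand\bH{\mathbf{H}}
\newcommand\bI{\mathbf{I}}
\newcommand\bX{\mathbf{X}}
\newcommand\bY{\mathbf{Y}}

\begin{document}
\title[Correlations of multiplicative functions without nilsequences]{The structure theorem for logarithmically averaged correlations of multiplicative functions, without nilsequences}
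\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g_0,\dots,g_k$ be $1$-bounded multiplicative functions, let $h_0,\dots,h_k$ be integers, and let $f(a)$ be a generalised limit of logarithmic averages of $g_0(n+ah_0)\cdots g_k(n+ah_k)$. Tao and Ter\"av\"ainen proved that $f$ is a uniform limit of periodic sequences, that it vanishes unless $g_0\cdots g_k$ weakly pretends to be a Dirichlet character $\chi$, and that in the latter case the periodic sequences may be taken $\chi$-isotypic. Their argument rests on the Host--Kra structure theory, equidistribution on nilmanifolds, and the dense model theorem. We give a short proof of the full theorem that needs none of these. Its only inputs beyond basic analysis and probability are the inequalities of Shannon and Pinsker, Herglotz's theorem, Mertens' estimates, and the fundamental lemma of the sieve. The proof also shows that $f$ vanishes unless $g_0\cdots g_k$ pretends to be a Dirichlet character in the usual, stronger, sense.
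\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the structure theorem of Tao and Ter\"av\"ainen \cite{tt} for correlations of bounded multiplicative functions. We describe its best known consequence first, and then the theorem itself.

\subsection{The Liouville function}

For the Liouville function $\lambda$, the logarithmically averaged form of Chowla's conjecture \cite{chowla} predicts that
\begin{equation}\label{chowla}
\sum_{n\le x}\frac{\lambda(n+h_0)\cdots\lambda(n+h_k)}{n}=o(\log x)
\end{equation}
whenever $h_0,\dots,h_k$ are distinct. Tao \cite{tao} proved this for two factors, and Tao and Ter\"av\"ainen \cite{tt} for any odd number of factors. They later found a shorter proof of the odd order case \cite{tt-odd}. That proof relies on the Gowers uniformity of the primes, and hence on the inverse theorem of Green, Tao and Ziegler \cite{gtz}. Both proofs therefore depend on the theory of nilsequences.

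\subsection{General multiplicative functions}

Let $g_0,\dots,g_k$ be multiplicative functions from $\N$ to the closed unit disc $\D$, extended by zero to $\Z$, and let $h_0,\dots,h_k\in\Z$. Fix reals $1\le\omega_m\le x_m$ with $\omega_m\to\infty$. Fix also a \emph{generalised limit} $\plim$, that is, a linear functional of norm one on $\ell^\infty(\N)$ which agrees with $\lim$ on convergent sequences. The associated \emph{correlation sequence} is
\begin{equation}\label{fdef}
f(a)\coloneqq\plim_{m\to\infty}\frac{1}{\log\omega_m}\sum_{x_m/\omega_m\le n\le x_m}\frac{g_0(n+ah_0)\cdots g_k(n+ah_k)}{n}\qquad(a\in\Z).
\end{equation}
Throughout we write $G\coloneqq g_0\cdots g_k$. We say that $G$ \emph{pretends} to be a Dirichlet character $\chi$ if the sum
$$\sum_{p\le x}\frac{1-\mathrm{Re}(G(p)\overline{\chi(p)})}{p}$$
stays bounded as $x\to\infty$, and that $G$ \emph{weakly pretends} to be $\chi$ if this sum is $o(\log\log x)$.

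\begin{theorem}[Structure theorem]\label{main}
Let $k\ge0$, and let $f$ and $G$ be as above.
\begin{itemize}
\item[(i)] There are periodic functions $f_i:\Z\to\C$ converging to $f$ uniformly on $\Z\setminus\{0\}$.
\item[(ii)] If $G$ pretends to be no Dirichlet character (in particular, if it weakly pretends to be none), then $f$ is identically zero.
\item[(iii)] If $G$ weakly pretends to be a Dirichlet character $\chi$, then the $f_i$ may be taken \emph{$\chi$-isotypic}: $f_i(ab)=f_i(a)\chi(b)$ for all integers $a$ and all integers $b$ coprime to the periods of $f_i$ and $\chi$.
\end{itemize}
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{tt}, where $f$ is viewed as a function on $\N$ and (ii) is proved under the hypothesis in parentheses. The point $a=0$ has to be left out of (i): for $g_0=g_1=\lambda$ and $(h_0,h_1)=(0,1)$ one has $f=1_{\{0\}}$, by \cite{tao}.
\end{remark}

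A bounded sequence tends to zero if all its generalised limits vanish, so part (ii) has the following consequence.

\begin{corollary}[A case of the logarithmic Elliott conjecture]\label{elliott}
If $g_0\cdots g_k$ pretends to be no Dirichlet character, then
$$\sum_{x_m/\omega_m\le n\le x_m}\frac{g_0(n+h_0)\cdots g_k(n+h_k)}{n}=o(\log\omega_m).$$
\end{corollary}

The primes congruent to $1$ modulo any fixed $q$ have divergent reciprocal sum, so $\lambda$ pretends to be no character. Thus Corollary \ref{elliott} includes \eqref{chowla} for even $k$.

Let us recall what goes into the original proof. The entropy decrement argument shows that $f(ap)\approx G(p)f(a)$ for most primes $p$. A theorem of Leibman \cite{leibman}, which extends \cite{bhk} and is built on the Host--Kra structure theorem \cite{hk}, splits $f$ into a nilsequence and an error. The nilsequence is analysed with the factorisation theorem of \cite{gt-nil} and the symbol calculus of \cite{gtz}, and the dense model theorem is applied twice to pass to the primes. The related results in \cite{tt-scales}, \cite{fh}, \cite{fh2} also depend on nilsequences or nilsystems, and we know of no earlier proof of Theorem \ref{main} that avoids them. Of the ingredients just listed we keep only the entropy decrement argument, which we prove in full. The classical results that we quote are collected in Section \ref{notation}.

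\subsection{Proof ideas}

Part (i) is proved in four steps. We indicate with each step where its ideas come from.

In Section \ref{entropy} we show that
\begin{equation}\label{iso-intro}
\sum_{p\nmid a}\frac{|f(ap)-G(p)f(a)|^2}{p}\ll1
\end{equation}
\emph{uniformly in $a$}. The method is Tao's entropy decrement argument \cite{tao}, with the conditioning on smaller primes introduced in \cite{tt}. The simplification of applying Pinsker's inequality to one prime at a time, and the square-summable bound it gives, appear in the work of Huo, Lian and Ouyang \cite[Section 3]{hlo}; see also \cite[Section 3]{unitary}. We obtain the uniformity by sampling the $g_j$ along a progression of difference $a$.

In Section \ref{abstract} we write $f=f^\sharp+f^\flat$, where $f^\sharp$ is a uniform limit of periodic sequences and $f^\flat$ has mean zero on every arithmetic progression. This is far less than Leibman's theorem provides, and it follows from an induction with one orthogonal projection at each stage. The induction is a scalar version of that of Walsh \cite{walsh}, in the form given to it by Austin \cite{austin}. We run it in a recursively defined class of functions, reminiscent of the uniformly almost periodic functions of \cite{tao-szem}. The members of this class have mean values and do not correlate with Gowers uniform weights; the importance of these two properties was brought out by Frantzikinakis \cite{frantz-nil}. The bound \eqref{iso-intro} is inherited by $f^\flat$, and it remains to deduce that $f^\flat$ vanishes.

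Section \ref{dilation} shows that $f^\flat$ vanishes in mean square. This is the step that replaces the analysis of nilcharacters. To see the idea, let $c(t)=\int e(\theta t)\,d\sigma(\theta)$ be the autocorrelation of $f^\flat$. If $t$ is divisible by many primes $p$, then \eqref{iso-intro} suggests that $c(t)\approx\int e(\theta t/p)\,d\sigma(\theta)$. The left side does not depend on $p$, whereas the right side oscillates. For higher order autocorrelations the left side does depend on $p$, but only as a correlation sequence does. The phase $e(\theta t/p)$ is typically Gowers uniform in $p$, because $1/p$ is not a polynomial, so the two sides can agree only if both are small. This use of the function $1/p$ is adapted from Jenvey's work \cite{jenvey} on strongly stationary processes (see also \cite{frantz-sst}). Frantzikinakis and Host \cite{fh} used strong stationarity to study the Liouville system. We apply the idea to the sequence $f^\flat$ instead, in a quantitative form whose power saving absorbs the sparsity of the primes.

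In Section \ref{sieve} we show that a correlation sequence that vanishes in mean square also does so along the primes. With \eqref{iso-intro} this forces $f^\flat(a)=0$ for $a\ne0$. Statements of this kind are due to Le \cite{le} and appear in \cite[Section 4]{tt}. Like those authors we use a pseudorandom majorant, following Green and Tao \cite{gt-primes}; ours is a sifted set treated by the fundamental lemma, as in \cite{tt-quant}. No dense model is needed, because $|f^\flat|^2$ is non-negative and is itself a multiple of a member of our class.

Section \ref{proof} assembles these steps. It then derives (ii) and (iii) by expanding in characters, much as in \cite[Section 6]{tt}.

\section{Notation and classical tools}\label{notation}

The letter $p$ always denotes a prime. We write $[N]=\{1,\dots,N\}$ and $e(\theta)=e^{2\pi i\theta}$, and $\E_{n\in A}$ is the average over a finite set $A$. Implied constants may depend on $k,h_0,\dots,h_k$. For $w:\Z\to\C$ we put $\Delta_tw(n)\coloneqq w(n)\overline{w(n+t)}$ and $\Delta_{t_1,\dots,t_s}\coloneqq\Delta_{t_1}\cdots\Delta_{t_s}$. A function on $\Z^d$ is \emph{periodic} if it factors through some $(\Z/q\Z)^d$, and \emph{limit-periodic} if it is a uniform limit of periodic functions. Inner products are linear in the first variable.

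A \emph{mean} on a set $I$ is a positive linear functional $\mm$ on $\ell^\infty(I)$ with $\mm1=1$; we write $\mm_iu(i)$ for $\mm u$. Finite averages and generalised limits are means. A mean on $\Z^d$ is \emph{invariant} if it is unchanged by translations. An example is a generalised limit of averages over boxes whose sides tend to infinity. An invariant mean assigns to each periodic function its average over a period.

Random variables are printed in bold. We write $\mathbf P$ and $\mathbf E$ for probability and expectation, $\bH$ for Shannon entropy, and $\bI$ for mutual information. We use the chain rule for entropy and the fact that conditioning does not increase it, together with the following four results.

\smallskip
\emph{Pinsker's inequality} \cite[Lemma 11.6.1]{ct}. Let $\bX,\bY$ have finite range, and let $\bY'$ be a copy of $\bY$ that is independent of $\bX$. Then for any function $\Phi$,
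$$|\mathbf E\Phi(\bX,\bY)-\mathbf E\Phi(\bX,\bY')|^2\le2\|\Phi\|_\infty^2\,\bI(\bX:\bY).$$

\emph{Herglotz's theorem.} A positive definite sequence $c:\Z\to\C$ has the form $c(t)=\int_{\R/\Z}e(\theta t)\,d\sigma(\theta)$ for a positive measure $\sigma$ of mass $c(0)$.

\smallskip
\emph{Mertens' estimates.} One has $\prod_{p\le x}(1-1/p)\asymp1/\log x$. The sum of $1/p$ over the primes $p\le x$ in a reduced residue class modulo $q$ is $\frac1{\phi(q)}\log\log x+O_q(1)$.

\smallskip
\emph{The fundamental lemma of the sieve} \cite[Fundamental Lemma 6.3]{ik}. Let $P$ be a product of distinct primes less than $z$, and let $\gamma$ be multiplicative with $0\le\gamma(p)\le\min(\kappa/p,1/2)$ for $p\mid P$. Then for any random integer $\mathbf n$ of finite range and any $A\ge1$,
$$\mathbf P((\mathbf n,P)=1)=(1+O_\kappa(e^{-A}))\prod_{p\mid P}(1-\gamma(p))+O\Big(\sum_{q\mid P,\ q\le z^A}|\mathbf P(q\mid\mathbf n)-\gamma(q)|\Big).$$

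\section{The entropy decrement argument}\label{entropy}

For bounded $b:\Z\to\C$ put
$$\LL b\coloneqq\plim_{m\to\infty}\frac1{\log\omega_m}\sum_{x_m/\omega_m\le n\le x_m}\frac{b(n)}n,$$
so that $f(a)=\LL_n\prod_jg_j(n+ah_j)$. The sum changes by a bounded amount if $b$ is translated, or if both endpoints are multiplied by a fixed prime $p$. As $\omega_m\to\infty$, it follows that $\LL$ is an invariant mean and that
\begin{equation}\label{dilate}
\LL_nb(pn)=\LL_n\,p1_{p\mid n}b(n).
\end{equation}
The next proposition lets us discard the weight $p1_{p\mid n}$.

\begin{proposition}[Entropy decrement]\label{decrement}
Let $b_0,\dots,b_k:\Z\to\D$ and $a\in\Z$, and set
$$\delta_p\coloneqq\LL_n(p1_{p\mid n}-1)\prod_{j=0}^kb_j(n+aph_j).$$
Then $\sum_{p\nmid a}|\delta_p|^2/p\ll1$, uniformly in $a$ and the $b_j$.
\end{proposition}

\begin{proof}
After splitting into real and imaginary parts we may assume that the $b_j$ take values in $[-1,1]$. Adding the same integer to every $h_j$ does not change $\delta_p$, so we may also assume $0\le h_j\le H$ for some $H\ll1$.

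We introduce random signs $\mathbf s_j(l)\in\{-1,1\}$ for $0\le j\le k$ and $l\in\Z$, and random residues $\bY_p\in\Z/p\Z$. Informally, we draw $n$ according to $\LL$, record its residues, and then choose the signs independently with expectations $b_j(n+al)$. Formally, the event that $\mathbf s_j(l)=s_{j,l}$ for all $(j,l)$ in a finite set $J$, and $\bY_p=y_p$ for all $p\le z$, is given probability
$$\LL_n\prod_{(j,l)\in J}\frac{1+s_{j,l}b_j(n+al)}2\prod_{p\le z}1_{n\equiv y_p\ (\mathrm{mod}\ p)}.$$
These distributions are consistent, so the random variables exist. The $\bY_p$ are uniform and independent. Since $\LL$ is invariant, for each $t\in\Z$ the joint law is unchanged on replacing every $\mathbf s_j(l)$ by $\mathbf s_j(l+t)$ and every $\bY_p$ by $\bY_p+at$.

Let $\bX_K\coloneqq(\mathbf s_j(l))_{0\le j\le k,\,l\in[K]}$, and let $\bY_{<p}$ be the tuple of residues at the primes below $p$. Adding a constant to $\bY_{<p}$ only relabels its values. So the two halves of $\bX_{2K}$ have the same entropy given $\bY_{<p}$, whence
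\begin{equation}\label{subadd}
\bH(\bX_{2K}|\bY_{<p})\le2\bH(\bX_K|\bY_{<p}).
\end{equation}
Let $K_p$ be the least power of two that is at least $(H+1)p$, and put
$$E_p\coloneqq\frac{\bH(\bX_{K_p}|\bY_{<p})}{K_p},\qquad I_p\coloneqq\bI(\bX_{K_p}:\bY_p|\bY_{<p}).$$
If $p'$ is the prime after $p$, then \eqref{subadd} gives $E_{p'}\le\bH(\bX_{K_p}|\bY_{<p'})/K_p=E_p-I_p/K_p$. Summing over $p$,
\begin{equation}\label{budget}
\sum_p\frac{I_p}{K_p}\le E_2\le(k+1)\log2.
\end{equation}

Now let $p\nmid a$, and consider
$$\Phi(\bX_{K_p},\bY_p)\coloneqq\E_{l\in[p]}(p1_{\bY_p+al=0}-1)\prod_{j=0}^k\mathbf s_j(l+ph_j).$$
Exactly one $l\in[p]$ has $\bY_p+al=0$, so $|\Phi|\le2$. Each term of the average has expectation $\delta_p$, by the invariance of $\LL$. The expectation becomes zero if $\bY_p$ is replaced by an independent copy. Finally, $\bI(\bX_{K_p}:\bY_p)\le I_p$, since $\bY_p$ is independent of $\bY_{<p}$. Pinsker's inequality therefore gives $|\delta_p|^2\le8I_p$. As $K_p\ll p$, the claim follows from \eqref{budget}.
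\end{proof}

\begin{corollary}[Uniform approximate isotopy]\label{isotopy}
Uniformly for $a\in\Z$, one has
$$\sum_{p\nmid a}\frac{|f(ap)-G(p)f(a)|^2}p\ll1.$$
\end{corollary}

\begin{proof}
The identity $G(p)\prod_jg_j(n+ah_j)=\prod_jg_j(pn+aph_j)$ holds for $n$ outside at most $k+1$ residue classes modulo $p$. Apply $\LL_n$ and \eqref{dilate}. This gives $G(p)f(a)=f(ap)+\delta_p+O(1/p)$, where $\delta_p$ is as in Proposition \ref{decrement} with $b_j=g_j$.
\end{proof}

\section{Abstract correlations and their means}\label{abstract}

Apart from Corollary \ref{isotopy}, the main property of $f$ that we need is that van der Corput differencing lowers its order. We make this into a definition.

\begin{definition}[Abstract correlations]\label{class}
Let $\CC_0(\Z^d)$ be the set of constant functions $\Z^d\to\D$. For $k\ge1$, let $\CC_k(\Z^d)$ be the set of functions $u(n)=\langle\xi_n,\eta\rangle$, where $\eta$ and the $\xi_n$ $(n\in\Z^d)$ are vectors of norm at most one in some Hilbert space, such that for each $t\in\Z^d$ the function $n\mapsto\langle\xi_n,\xi_{n+t}\rangle$ lies in $\CC_{k-1}(\Z^d)$.
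\end{definition}

All these functions take values in $\D$. Every character $n\mapsto e(\theta\cdot n)$ lies in $\CC_1$, as does every constant in $\D$. By induction, $\CC_k\subset\CC_{k+1}$.

\begin{lemma}\label{member}
For any $b_0,\dots,b_k:\Z\to\D$ and any shifts $h_0,\dots,h_k$, the function $a\mapsto\LL_n\prod_{j=0}^kb_j(n+ah_j)$ lies in $\CC_k(\Z)$. In particular $f\in\CC_k(\Z)$.
\end{lemma}

\begin{proof}
By invariance we may assume $h_k=0$, which settles the case $k=0$. For $k\ge1$, form a Hilbert space from $\ell^\infty(\Z)$ with the semi-inner product $\LL(b\overline{b'})$. Take $\eta=\overline{b_k}$ and $\xi_a=\prod_{j<k}b_j(\cdot+ah_j)$. Then
$$\langle\xi_a,\xi_{a+t}\rangle=\LL_n\prod_{j<k}(\Delta_{th_j}b_j)(n+ah_j),$$
which as a function of $a$ lies in $\CC_{k-1}(\Z)$ by induction.
\end{proof}

\begin{lemma}[Closure properties]\label{closure}
For each $k$, the classes $\CC_k$ are closed under
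\begin{itemize}
\item[(i)] complex conjugation and pointwise products;
\item[(ii)] composition with affine maps $\Z^{d'}\to\Z^d$;
\item[(iii)] means: if $u_i\in\CC_k(\Z^d)$ for $i\in I$ and $\mm$ is a mean on $I$, then $n\mapsto\mm_iu_i(n)$ lies in $\CC_k(\Z^d)$.
\end{itemize}
In particular $\CC_k(\Z^d)$ is convex and closed under pointwise limits of sequences.
\end{lemma}

\begin{proof}
We induct on $k$, the case $k=0$ being clear. For (i), use the conjugate Hilbert space and the tensor product. For (ii), compose $n\mapsto\xi_n$ with the affine map. For (iii), write $u_i(n)=\langle\xi_{n,i},\eta_i\rangle$ in a space $\mathcal H_i$. Form a Hilbert space from the bounded families $(\zeta_i)_{i\in I}$, $\zeta_i\in\mathcal H_i$, with the semi-inner product $\mm_i\langle\zeta_i,\zeta_i'\rangle$, and take $\xi_n=(\xi_{n,i})_i$ and $\eta=(\eta_i)_i$. In each case the new functions $\langle\xi_n,\xi_{n+t}\rangle$ arise from the old ones by the operation in question, so they lie in $\CC_{k-1}$.
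\end{proof}

Call a bounded function $v$ on $\Z^d$ \emph{aperiodic} if $\mm(v\varphi)=0$ for every periodic $\varphi$ and \emph{every} invariant mean $\mm$. Taking $\varphi$ to be the indicator of a coset, and $\mm$ to be any generalised limit of averages over suitable boxes, we see that then
\begin{equation}\label{aper}
\lim_{N\to\infty}\E_{n\in[N]^d}\,v(a_1+q_1n_1,\dots,a_d+q_dn_d)=0\qquad(a\in\Z^d,\ q\in\N^d).
\end{equation}
Suppose that $u=u^\sharp+u^\flat$, with $u^\sharp$ limit-periodic and $u^\flat$ aperiodic. If $Q_i$ is any positive multiple of $i!$, then \eqref{aper} shows that
\begin{equation}\label{sharp}
u^\sharp(a)=\lim_{i\to\infty}\lim_{N\to\infty}\E_{n\in[N]^d}\,u(a+Q_in),
\end{equation}
the outer limit being uniform in $a$. Hence such a decomposition is unique, and $\|u^\sharp\|_\infty\le\|u\|_\infty$.

\begin{theorem}[Decomposition]\label{decomp}
Every $u\in\CC_k(\Z^d)$ is the sum of a limit-periodic function $u^\sharp$ and an aperiodic function $u^\flat$. Moreover $\frac12u^\flat\in\CC_k(\Z^d)$.
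\end{theorem}

\begin{proof}
Let $\mathcal D$ be the vector space of functions that have such a decomposition. It is closed under multiplication by periodic functions. It is also closed under uniform limits, because $\|u^\sharp\|_\infty\le\|u\|_\infty$. We show that $\CC_k\subset\mathcal D$ by induction on $k$; the case $k=0$ is trivial.

Let $\xi_n$ be vectors in a Hilbert space $\mathcal H$ as in Definition \ref{class}. The vectors $\eta$ for which $n\mapsto\langle\xi_n,\eta\rangle$ lies in $\mathcal D$ form a closed subspace $\mathcal H'$, and we must show that $\mathcal H'=\mathcal H$. For each invariant mean $\mm$ and each $\theta\in\Q^d$, the Riesz representation theorem supplies a vector $\zeta_{\mm,\theta}$ with
$$\langle\eta,\zeta_{\mm,\theta}\rangle=\mm_t\,e(\theta\cdot t)\langle\eta,\xi_t\rangle\qquad\text{for all }\eta\in\mathcal H.$$
If $\eta$ is orthogonal to all these vectors, then $t\mapsto\langle\xi_t,\eta\rangle$ is aperiodic, since the rational characters span the periodic functions. So $\eta\in\mathcal H'$. On the other hand, replacing $t$ by $n+t$ gives
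$$\langle\xi_n,\zeta_{\mm,\theta}\rangle=e(\theta\cdot n)\cdot\mm_t\,e(\theta\cdot t)\langle\xi_n,\xi_{n+t}\rangle.$$
The first factor is periodic in $n$. The second lies in $\CC_{k-1}$ by Lemma \ref{closure}, and hence in $\mathcal D$. So every $\zeta_{\mm,\theta}$ lies in $\mathcal H'$ as well, and $\mathcal H'=\mathcal H$.

By \eqref{sharp} and Lemma \ref{closure} we have $u^\sharp\in\CC_k$, and then $\frac12(u-u^\sharp)\in\CC_k$ by convexity.
\end{proof}

Let $\Alg(\Z^d)$ be the linear span of $\bigcup_k\CC_k(\Z^d)$. It is an algebra, closed under conjugation, that contains the periodic functions. By Theorem \ref{decomp}, all invariant means take the same value on any $u\in\Alg(\Z^d)$. We call this value $\MM u$ and put $\|u\|_2\coloneqq(\MM|u|^2)^{1/2}$. We say that $u$ is \emph{null} if $\|u\|_2=0$.

\begin{corollary}[Properties of the mean]\label{means}
Let $u\in\Alg(\Z^d)$.
\begin{itemize}
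\item[(i)] One has $\MM u=\lim_{N\to\infty}\E_{n\in[N]^d}u(n)$, and $\MM(u\circ\pi)=\MM u$ for any surjective homomorphism $\pi:\Z^{d'}\to\Z^d$. The mean may be taken one variable at a time, in any order.
\item[(ii)] If $u$ is null, then so is $n\mapsto u(q_1n_1,\dots,q_dn_d)$ for any non-zero integers $q_1,\dots,q_d$.
\item[(iii)] For each $\eps>0$ there is $Q\in\N$ such that $|\MM_nu(q_1n_1,\dots,q_dn_d)-\MM u|\le\eps$ for all $q_1,\dots,q_d\in\N$ coprime to $Q$.
\end{itemize}
\end{corollary}

\begin{proof}
Generalised limits of averages over $[N]^d$ are invariant means. So are images of invariant means under surjective homomorphisms, and iterated invariant means. This gives (i). In (ii) we may take the $q_j$ positive, by (i). If $q$ is the largest of them, the mean square of the dilated function on $[N]^d$ is at most $q^d\E_{n\in[qN]^d}|u(n)|^2$, which tends to zero. For (iii), approximate $u^\sharp$ uniformly to within $\eps/2$ by a function of some period $Q$. The dilation permutes $(\Z/Q\Z)^d$, so it preserves the mean of this function, and $u^\flat$ contributes nothing by \eqref{aper}.
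\end{proof}

From now on we use Lemma \ref{closure} and Corollary \ref{means}(i) without comment.

We also need a standard Cauchy--Schwarz estimate (compare \cite[Lemma 3]{fhk}). For $w:\Z\to\C$ and $r,N\ge1$, define a Gowers-type norm by
\begin{equation}\label{gowers}
\|w\|_{r,N}^{2^r}\coloneqq\E_{x,y\in[N]^r}\,\Delta_{y_1-x_1,\dots,y_r-x_r}w(x_1+\dots+x_r).
\end{equation}
The expression being averaged is the product of the values of $w$ at the $2^r$ points
$$n_\alpha\coloneqq\sum_{i\notin\alpha}x_i+\sum_{i\in\alpha}y_i\qquad(\alpha\subset[r]),$$
conjugated when $|\alpha|$ is odd. The right side of \eqref{gowers} is non-negative, since
\begin{equation}\label{recursion}
\|w\|_{1,N}^2=|\E_{x\in[N]}w(x)|^2,\qquad\|w\|_{r+1,N}^{2^{r+1}}=\E_{x,y\in[N]}\|w(\cdot+x)\overline{w(\cdot+y)}\|_{r,N}^{2^r}.
\end{equation}

\begin{lemma}[Generalised von Neumann inequality]\label{gvn}
If $u\in\CC_{r-1}(\Z)$ and $w:\Z\to\C$, then
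$$|\E_{x\in[N]^r}(wu)(x_1+\dots+x_r)|\le\|w\|_{r,N}.$$
\end{lemma}

\begin{proof}
The case $r=1$ is immediate. Assume the claim for $r$, and let $u(n)=\langle\xi_n,\eta\rangle$ lie in $\CC_r(\Z)$. Write $\E_n$ for the average over $n=x_1+\dots+x_r$ with $x_i\in[N]$. By Cauchy--Schwarz,
\begin{align*}
|\E_n\E_{x\in[N]}(wu)(n+x)|^2&\le\E_n\|\E_{x\in[N]}w(n+x)\xi_{n+x}\|^2\\
&=\E_{x,y\in[N]}\E_n\,w(n+x)\overline{w(n+y)}\langle\xi_{n+x},\xi_{n+y}\rangle.
\end{align*}
The inner product lies in $\CC_{r-1}(\Z)$ as a function of $n$. So the last line is at most $\E_{x,y\in[N]}\|w(\cdot+x)\overline{w(\cdot+y)}\|_{r,N}$. By H\"older's inequality and \eqref{recursion}, this is at most $\|w\|_{r+1,N}^2$.
\end{proof}

For the rest of the paper we set $r\coloneqq k+1$, and let $\rho_N(n)$ be the proportion of $x\in[N]^r$ with $x_1+\dots+x_r=n$. The lemma then reads
\begin{equation}\label{gvn2}
\Big|\sum_n\rho_N(n)w(n)u(n)\Big|\le\|w\|_{r,N}\qquad(u\in\CC_k(\Z)),
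\end{equation}
and for large $N$ we have
\begin{equation}\label{rho}
\rho_N(n)=\binom{n-1}{r-1}N^{-r}\gg\frac1N\qquad(N/2<n\le N).
\end{equation}

\section{Dilations of aperiodic correlations}\label{dilation}

We come to the central step. In it the $G(p)$ could be any numbers in $\D$.

\begin{proposition}[Approximate eigenfunctions of dilation are null]\label{rigid}
Let $v\in\CC_k(\Z)$ be aperiodic, and suppose that
$$\sum_p\frac{\|v(p\,\cdot)-G(p)v\|_2^2}p<\infty.$$
Then $v$ is null.
\end{proposition}

\begin{proof}
For $s\ge1$ define $c_s\in\CC_k(\Z^s)$ by
$$c_s(t_1,\dots,t_s)\coloneqq\MM_n\Delta_{t_1,\dots,t_s}v(n).$$
Applying Lemma \ref{gvn} with $w=v$ and $u=\overline v$, and letting $N\to\infty$ in \eqref{gowers}, we get $\|v\|_2^2\le(\MM c_r)^{1/2^r}$. It therefore suffices to show that every $c_s$ is null.

We induct on $s$. Fix $s\ge1$, and if $s\ge2$ assume that $c_{s-1}$ is null. Implied constants may now depend on $s$. We write $c_s$ as $c(\ell,t)$, with $\ell\in\Z^{s-1}$ and $t\in\Z$; the variable $\ell$ is absent when $s=1$.

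\smallskip
\emph{Step 1: vanishing on progressions.} We claim that
\begin{equation}\label{vanish}
\MM_{\ell,t}\,c(\ell,qt)=0\qquad\text{for every integer }q\ne0.
\end{equation}
We may assume $q>0$. If $s=1$, the mean is $\MM_nv(n)\MM_t\overline{v(n+qt)}$, which vanishes by \eqref{aper}. If $s\ge2$, the identity $\MM_{\ell_1}\MM_n\Delta_{\ell_1}u(n)=|\MM u|^2$, valid for $u\in\Alg(\Z)$, gives
$$\MM_{\ell_1}c(\ell,qt)=|c_{s-1}(\ell_2,\dots,\ell_{s-1},qt)|^2.$$
This has mean zero by Corollary \ref{means}(ii).

\smallskip
\emph{Step 2: using the hypothesis.} Let $\eps>0$. The function
$$U(n,\ell,t)\coloneqq c(\ell,t)\overline{\Delta_{\ell,t}v(n)}$$
lies in $\CC_k(\Z^{s+1})$ and has mean $\|c\|_2^2$. Let $Q$ be given by Corollary \ref{means}(iii) for $U$ and $\eps$. By hypothesis, the primes $p\nmid Q$ with
\begin{equation}\label{good}
\|v(p\,\cdot)-G(p)v\|_2\le\eps
\end{equation}
have divergent reciprocal sum. Hence there are arbitrarily large powers of two $N$ for which the set $S$ of such primes in $(N/2,N]$ has $|S|\ge N/\log^2N$. Fix such an $N$, and let $W\coloneqq\prod_{p\in S}p$.

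Let $p\in S$. Both $p$ and $W$ are coprime to $Q$, so
$$\|c\|_2^2=\MM_{n,\ell,t}\,U(pn,p\ell,Wt)+O(\eps).$$
Now $(\Delta_{p\ell,Wt}v)(pn)$ is the value at $n$ of $\Delta_{\ell,Wt/p}$ applied to $v(p\,\cdot)$. Using \eqref{good} in each of its $2^s$ factors, we find that
$$\MM_n(\Delta_{p\ell,Wt}v)(pn)=|G(p)|^{2^s}c(\ell,Wt/p)+O(\eps)$$
uniformly in $\ell$ and $t$. Averaging over $p\in S$, we conclude that
\begin{equation}\label{cB}
\|c\|_2^2=\MM B+O(\eps),\quad\text{where}\quad B(\ell,t)\coloneqq\E_{p\in S}|G(p)|^{2^s}c(p\ell,Wt)\overline{c(\ell,Wt/p)}.
\end{equation}

\smallskip
\emph{Step 3: the oscillation of $1/p$.} For each $\ell$, the sequence $c(\ell,\cdot)$ is an autocorrelation, and so is positive definite. Thus $c(\ell,t)=\int e(\theta t)\,d\sigma_\ell(\theta)$ for a positive measure $\sigma_\ell$ on $\R/\Z$ of mass at most one. Define
$$w_{\theta,t}(n)\coloneqq\frac{|G(n)|^{2^s}}{|S|\rho_N(n)}\,e(-\theta tW/n)\quad(n\in S),\qquad w_{\theta,t}(n)\coloneqq0\quad(n\notin S).$$
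The modulus of $w_{\theta,t}(n)$ does not depend on $\theta$ or $t$, and is $O(\log^2N)$ by \eqref{rho}. We have
$$B(\ell,t)=\int\sum_n\rho_N(n)w_{\theta,t}(n)\,c(n\ell,Wt)\,d\sigma_\ell(\theta).$$
For fixed $\ell,t$ the function $n\mapsto c(n\ell,Wt)$ lies in $\CC_k(\Z)$. So \eqref{gvn2} and H\"older's inequality give
\begin{equation}\label{Bbound}
|B(\ell,t)|^{2^r}\le\int\|w_{\theta,t}\|_{r,N}^{2^r}\,d\sigma_\ell(\theta)=N^{-2r}\sum_{x,y}b(x,y)\,c(\ell,-WR(x,y)t).
\end{equation}
Here the sum is over those $x,y\in[N]^r$ for which every $n_\alpha$ lies in $S$, and
$$b(x,y)\coloneqq\prod_{\alpha\subset[r]}|w_{0,0}(n_\alpha)|\ll(\log N)^{2^{r+1}},\qquad R(x,y)\coloneqq\sum_{\alpha\subset[r]}\frac{(-1)^{|\alpha|}}{n_\alpha}.$$

Apply $\MM_{\ell,t}$ to \eqref{Bbound}. Each $WR(x,y)$ is an integer, so by \eqref{vanish} only the terms with $R(x,y)=0$ survive. But
$$R(x,y)=\int_0^\infty\prod_{i=1}^r(e^{-\tau x_i}-e^{-\tau y_i})\,d\tau,$$
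and the $i$th factor has the sign of $y_i-x_i$ for all $\tau>0$. Hence $R(x,y)=0$ only if $x_i=y_i$ for some $i$, which happens for at most $rN^{2r-1}$ pairs $(x,y)$. It follows that
$$|\MM B|^{2^r}\le\MM|B|^{2^r}\ll\frac{(\log N)^{2^{r+1}}}N.$$
Inserting this into \eqref{cB} and taking $N$ large gives $\|c\|_2^2\ll\eps$. As $\eps$ was arbitrary, $c$ is null.
\end{proof}

\section{Null correlations along the primes}\label{sieve}

\begin{proposition}[Restriction to the primes]\label{primes}
If $u\in\CC_k(\Z)$ is null, then $\sum_{p\le x}|u(p)|^2/p=o(\log\log x)$ as $x\to\infty$.
\end{proposition}

\begin{proof}
By dyadic decomposition it suffices to show that $\sum_{N/2<p\le N}|u(p)|^2=o(N/\log N)$. Fix a large number $A$. Below, implied constants do not depend on $A$, and $o(1)$ refers to the limit $N\to\infty$ with $A$ fixed. Put
$$z\coloneqq N^{1/(3A)},\qquad P\coloneqq\prod_{e^A<p<z}p,\qquad V\coloneqq\prod_{p\mid P}\Big(1-\frac1p\Big),\qquad\nu(n)\coloneqq\frac{1_{(n,P)=1}}V.$$
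By Mertens' estimate, $V\asymp A^2/\log N$ for large $N$. We claim that for every family $\Omega$ of subsets of $[r]$,
\begin{equation}\label{forms}
\E_{x,y\in[N]^r}\prod_{\alpha\in\Omega}\nu(n_\alpha)=1+O(e^{-A})+o(1).
\end{equation}

For $q\mid P$, let $\gamma(q)$ be the proportion of $(x,y)\in(\Z/q\Z)^{2r}$ for which $\prod_{\alpha\in\Omega}n_\alpha$ vanishes modulo $q$. This is multiplicative in $q$. The corresponding proportion of $(x,y)\in[N]^{2r}$ is $\gamma(q)+O(q/N)$, and these errors sum to $O(N^{-1/3})$ over $q\le z^A=N^{1/3}$. The linear forms $n_\alpha$ have coefficients in $\{0,1\}$ and distinct non-empty supports, so any two of them are linearly independent modulo every prime. By inclusion--exclusion, $\gamma(p)\le2^r/p$ and $\gamma(p)=|\Omega|/p+O(p^{-2})$. Therefore
$$\prod_{p\mid P}(1-\gamma(p))=(1+O(e^{-A}))V^{|\Omega|},$$
and \eqref{forms} follows from the fundamental lemma.

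Expand $\|\nu-1\|_{r,N}^{2^r}$ as an alternating sum of the averages \eqref{forms}. The main terms cancel, so $\|\nu-1\|_{r,N}\ll e^{-A/2^r}+o(1)$. For large $N$ we have $\nu(p)=1/V$ at every prime $p>N/2$. Since $|u|^2$ lies in $\CC_k(\Z)$, we obtain from \eqref{rho} and \eqref{gvn2} that
$$\frac1{NV}\sum_{N/2<p\le N}|u(p)|^2\ll\sum_n\rho_N(n)\nu(n)|u(n)|^2\le\sum_n\rho_N(n)|u(n)|^2+\|\nu-1\|_{r,N}.$$
The last sum tends to $\MM|u|^2=0$. Hence
$$\limsup_{N\to\infty}\frac{\log N}N\sum_{N/2<p\le N}|u(p)|^2\ll A^2e^{-A/2^r},$$
and we finish by letting $A\to\infty$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

Suppose first that $\sum_p(1-|g_j(p)|)/p=\infty$ for some $j$. For any $z$, we may bound $|g_j(n)|$ by the product of $|g_j(p)|$ over the primes $p\le z$ that divide $n$ exactly once. This majorant is periodic in $n$, with mean
$$\prod_{p\le z}\Big(1-(1-|g_j(p)|)\frac{p-1}{p^2}\Big),$$
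which tends to zero as $z\to\infty$. So $\LL|g_j|=0$, whence $f=0$, and the theorem holds with $f_i=0$. We may therefore assume that all these series converge, which implies
\begin{equation}\label{unimod}
\sum_p\frac{1-|G(p)|^2}p<\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Lemma \ref{member} and Theorem \ref{decomp} we have $f=f^\sharp+2v$, where $v\in\CC_k(\Z)$ is aperiodic. The function
$$f_i(a)\coloneqq\MM_nf(a+i!\,n)$$
has period $i!$, and $f_i\to f^\sharp$ uniformly by \eqref{sharp}. We must show that $v(a)=0$ for $a\ne0$.

Corollary \ref{isotopy} says that the bound
\begin{equation}\label{pointwise}
\sup_{a\in\Z}\sum_{p\nmid a}\frac{|u(ap)-G(p)u(a)|^2}p\ll1
\end{equation}
holds for $u=f$. Fix $a$ and $z$, and let $i\ge z$. A prime $p\le z$ divides $a+i!\,n$ if and only if it divides $a$. Applying \eqref{pointwise} at $a+i!\,n$, taking the mean in $n$ and using Cauchy--Schwarz, we get
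$$\sum_{p\le z,\ p\nmid a}\frac{|\MM_nf(ap+i!\,pn)-G(p)f_i(a)|^2}p\ll1.$$
Let $i\to\infty$, using \eqref{sharp}, and then let $z\to\infty$. This shows that \eqref{pointwise} holds for $u=f^\sharp$, and hence also for $u=v$.

Next take the mean in $a$ of a partial sum in \eqref{pointwise}. The multiples of $p$ contribute $O(1/p)$ to $\|u(p\,\cdot)-G(p)u\|_2^2$, and $\sum_pp^{-2}$ converges, so
\begin{equation}\label{meansquare}
\sum_p\frac{\|u(p\,\cdot)-G(p)u\|_2^2}p<\infty\qquad\text{for }u=f\text{ and }u=v.
\end{equation}
By Proposition \ref{rigid}, $v$ is null. For $a\ne0$, the function $v(a\,\cdot)\in\CC_k(\Z)$ is then null by Corollary \ref{means}(ii). From \eqref{pointwise} and Proposition \ref{primes} we deduce that
$$|v(a)|^2\sum_{p\le x,\ p\nmid a}\frac{|G(p)|^2}p\ll1+\sum_{p\le x}\frac{|v(ap)|^2}p=o(\log\log x).$$
By \eqref{unimod}, the sum on the left is $(1+o(1))\log\log x$. Hence $v(a)=0$.
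\end{proof}

For the remaining parts we split $f_i$ into isotypic components. For each Dirichlet character $\psi$ to the modulus $q=i!$, put
$$f_{i,\psi}(a)\coloneqq\E_{b\in(\Z/q\Z)^\times}f_i(ab)\overline{\psi(b)}.$$
Then $f_i=\sum_\psi f_{i,\psi}$, and $f_{i,\psi}(ab)=f_{i,\psi}(a)\psi(b)$ for $b$ coprime to $q$. Multiplication by such $b$ permutes $\Z/q\Z$, so distinct components are orthogonal.

\begin{proposition}\label{pretend}
If $f_{i,\psi}$ is not identically zero, then $G$ pretends to be $\psi$.
\end{proposition}

\begin{proof}
Let $F\coloneqq f\,\overline{f_{i,\psi}}$. Splitting into residue classes modulo $q$, we see that
$$\MM F=\MM(f_i\overline{f_{i,\psi}})=\|f_{i,\psi}\|_2^2>0.$$
The functions $n\mapsto p1_{p\mid n}-1$ are orthogonal with respect to $\MM$ and have squared norms $p-1$. Also $\MM_nF(pn)=\MM_n\,p1_{p\mid n}F(n)$. So Bessel's inequality gives
$$\sum_p\frac{|\MM_nF(pn)-\MM F|^2}{p-1}\le1,$$
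a form of Elliott's dual Tur\'an--Kubilius inequality \cite[Chapter 4]{elliott}. On the other hand, for $p\nmid q$ we have
$$\MM_nF(pn)=\overline{\psi(p)}\,\MM_nf(pn)\overline{f_{i,\psi}(n)}=G(p)\overline{\psi(p)}\,\MM F+O(\|f(p\,\cdot)-G(p)f\|_2).$$
Combining these with \eqref{meansquare} and $\MM F>0$, we find that $\sum_p|1-G(p)\overline{\psi(p)}|^2/p$ converges. The claim now follows from \eqref{unimod} and the identity $2(1-\mathrm{Re}\,\zeta)=|1-\zeta|^2+1-|\zeta|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
If $G$ pretends to be no Dirichlet character, then every $f_i$ is zero by Proposition \ref{pretend}. So $f(a)=0$ for $a\ne0$. The number $f(0)$ is the value at $1$ of the correlation sequence in which all the shifts are zero, so it vanishes too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $G$ weakly pretend to be $\chi$. After discarding finitely many $i$, we may assume that the modulus of $\chi$ divides $q=i!$. Suppose that $f_{i,\psi}$ is not zero, so that $G$ pretends to be $\psi$. Since $|\zeta-\zeta'|^2\le2(1-\mathrm{Re}(\zeta\overline{\zeta'}))$ for $\zeta,\zeta'\in\D$, the triangle inequality gives
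$$\sum_{p\le x}\frac{|\chi(p)-\psi(p)|^2}p=o(\log\log x).$$
By Mertens' estimate in progressions, $\psi$ and $\chi$ agree on every reduced residue class modulo $q$. Summing over $\psi$, we obtain $f_i(ab)=f_i(a)\chi(b)$ for all $a$ and all $b$ coprime to $q$.

Finally, let $q'\mid q$ be the least common period of $f_i$ and $\chi$. Any $b$ coprime to $q'$ is congruent modulo $q'$ to an integer coprime to $q$, so the identity holds for these $b$ as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{austin} T. Austin, \emph{A proof of Walsh's convergence theorem using couplings}, arXiv:1310.3219.

\bibitem{bhk} V. Bergelson, B. Host, B. Kra, \emph{Multiple recurrence and nilsequences}, with an appendix by I. Ruzsa, Invent. Math. \textbf{160} (2005), 261--303.

\bibitem{chowla} S. Chowla, \emph{The Riemann hypothesis and Hilbert's tenth problem}, Gordon and Breach, 1965.

\bibitem{ct} T. M. Cover, J. A. Thomas, \emph{Elements of information theory}, 2nd ed., Wiley, 2006.

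\bibitem{elliott} P. D. T. A. Elliott, \emph{Probabilistic number theory I}, Springer, 1979.

\bibitem{frantz-sst} N. Frantzikinakis, \emph{The structure of strongly stationary systems}, J. Anal. Math. \textbf{93} (2004), 359--388.

\bibitem{frantz-nil} N. Frantzikinakis, \emph{Multiple correlation sequences and nilsequences}, Invent. Math. \textbf{202} (2015), 875--892.

\bibitem{fh} N. Frantzikinakis, B. Host, \emph{The logarithmic Sarnak conjecture for ergodic weights}, Ann. of Math. \textbf{187} (2018), 869--931.

\bibitem{fh2} N. Frantzikinakis, B. Host, \emph{Furstenberg systems of bounded multiplicative functions and applications}, arXiv:1804.08556.

\bibitem{fhk} N. Frantzikinakis, B. Host, B. Kra, \emph{Multiple recurrence and convergence for sequences related to the prime numbers}, J. Reine Angew. Math. \textbf{611} (2007), 131--144.

\bibitem{gt-primes} B. Green, T. Tao, \emph{The primes contain arbitrarily long arithmetic progressions}, Ann. of Math. \textbf{167} (2008), 481--547.

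\bibitem{gt-nil} B. Green, T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. \textbf{175} (2012), 465--540.

\bibitem{gtz} B. Green, T. Tao, T. Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math. \textbf{176} (2012), 1231--1372.

\bibitem{hk} B. Host, B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. \textbf{161} (2005), 397--488.

\bibitem{hlo} Q. Huo, Z. Lian, K. Ouyang, \emph{Odd order cases of Chowla's averages over arbitrary rectangles}, arXiv:2610.12869.

\bibitem{ik} H. Iwaniec, E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{jenvey} E. Jenvey, \emph{Strong stationarity and de Finetti's theorem}, J. Anal. Math. \textbf{73} (1997), 1--18.

\bibitem{le} A. N. Le, \emph{Nilsequences and multiple correlations along subsequences}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 1634--1654.

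\bibitem{leibman} A. Leibman, \emph{Nilsequences, null-sequences, and multiple correlation sequences}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 176--191.

\bibitem{tao-szem} T. Tao, \emph{A quantitative ergodic theory proof of Szemer\'edi's theorem}, Electron. J. Combin. \textbf{13} (2006), R99.

\bibitem{tao} T. Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi \textbf{4} (2016), e8.

\bibitem{tt} T. Tao, J. Ter\"av\"ainen, \emph{The structure of logarithmically averaged correlations of multiplicative functions, with applications to the Chowla and Elliott conjectures}, Duke Math. J. \textbf{168} (2019), 1977--2027.

\bibitem{tt-odd} T. Tao, J. Ter\"av\"ainen, \emph{Odd order cases of the logarithmically averaged Chowla conjecture}, J. Th\'eor. Nombres Bordeaux \textbf{30} (2018), 997--1015.

\bibitem{tt-scales} T. Tao, J. Ter\"av\"ainen, \emph{The structure of correlations of multiplicative functions at almost all scales, with applications to the Chowla and Elliott conjectures}, Algebra Number Theory \textbf{13} (2019), 2103--2150.

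\bibitem{tt-quant} T. Tao, J. Ter\"av\"ainen, \emph{Quantitative bounds for Gowers uniformity of the M\"obius and von Mangoldt functions}, arXiv:2107.02158.

\bibitem{walsh} M. N. Walsh, \emph{Norm convergence of nilpotent ergodic averages}, Ann. of Math. \textbf{175} (2012), 1667--1688.

\bibitem{unitary} \emph{The topological entropy of the unitary M\"obius function}, preprint, arXiv:2612.24742.

\end{thebibliography}

\end{document}
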